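\documentclass[11pt,a4paper,reqno]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\id}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\sv}{\mathfrak n}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[Lower bound on the density of states]{A reverse Wegner estimate and bounds on the spectral shift function without a covering condition or bounds on the single-site density}
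\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider alloy-type random Schr\"odinger operators on $\R^d$ with a non-negative single-site potential of arbitrarily small support and a single-site distribution that is not purely singular. At every energy, we bound all moments of the Dirichlet--Neumann spectral shift function in terms of the area of the surface carrying the boundary condition. If the distribution has an interval as its support, we deduce a reverse Wegner estimate on the whole spectrum apart from an explicit discrete set of edges. The distribution may have atoms, and no upper or lower bound on its density is required. For $d\ge2$ we show that the estimate fails at every excluded energy, and that the density of states exists and is locally bounded.
\end{abstract}

\maketitle

\section{Introduction}

The spectral shift function counts the eigenvalues that pass a given energy under a perturbation. Suppose the perturbation turns a Dirichlet condition on a surface into a Neumann condition. On the lattice, a rank count bounds the shift by the area of the surface. In $\R^d$, $d\ge2$, no such deterministic bound holds uniformly in the surrounding volume \cite{Ki}. Dietlein, Gebert, Hislop, Klein and M\"uller \cite{DGHKM} showed that for alloy-type random operators the bound is restored on average in the region of localisation, and Gebert \cite{G} extended this to all energies. Both papers use fractional moment estimates from \cite{AENSS}. They require that the single-site potentials cover $\R^d$ and that the coupling constants have a bounded density.

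Their main application is a reverse Wegner estimate, that is, a lower bound on the mean number of eigenvalues in an interval which is linear in its length and in the volume. For the lattice model, lower bounds on the density of states go back to Wegner \cite{W} and were proved in \cite{J,HM}. The argument shifts many couplings at once. It therefore needs a third hypothesis, namely that the density is bounded away from zero. Moreover, the continuum results \cite{DGHKM,G} reach only energies sufficiently close to the unperturbed spectrum.

In this paper we remove the covering condition, both bounds on the density, and the restriction on the energy. The only regularity we ask of the single-site distribution is that its absolutely continuous part is non-zero. Theorem~\ref{th:lower} is the reverse Wegner estimate, and Proposition~\ref{pr:sharp} shows that its energy range is optimal. The proof rests on Theorem~\ref{th:ssf}, which controls all moments of the spectral shift function. For $d\ge2$ the same method gives Lipschitz continuity of the integrated density of states, even if the distribution has atoms.

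Two arguments are responsible for the improvement. First, we use unique continuation to compare the spectral shift of a local perturbation with that of a very small change of the couplings. After averaging, this becomes an inequality that can be iterated, and it replaces the fractional moment estimates. Second, we show that a level crossing in one coupling can be moved to a second coupling, at a value where the density is large, by varying a third. This replaces the lower bound on the density.

\section{Model and results}

Let $d\in\N$. On $L^2(\R^d)$ we study
\[
 H=H_\omega:=H_0+\sum_{k\in\Z^d}\omega_ku_k,\qquad u_k:=u(\,\cdot-k),
\]
under the following assumptions, which are in force throughout.
\begin{itemize}
\item[(K)] $H_0=-\Delta+V_0$, where $V_0\in L^\infty(\R^d)$ is real and $\Z^d$-periodic.
\item[(V1)] The $\omega_k$ are independent with a common distribution $P_0$ on $[0,1]$, and $P_0$ is not purely singular with respect to Lebesgue measure.
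\item[(V2)] The function $u\ge0$ is bounded, has compact support, and is bounded away from zero on some ball.
\end{itemize}

We write $B(x,r)$ for open Euclidean balls, $\Lambda_L(x):=x+(-L/2,L/2)^d$ and $\Lambda_L:=\Lambda_L(0)$. The letter $\Lambda$ denotes a cube $\Lambda_L(x)$ with $L\ge2$ and arbitrary centre, and $H_\Lambda$ is the Dirichlet restriction of $H$ to it. All potentials are real, $\|\cdot\|_G$ is the $L^2$-norm over a set $G$, and $|G|$ is its Lebesgue measure. The constants $C,c>0$ may change from line to line and never depend on $\Lambda$.

After a translation of $\R^d$ we may assume
\[
 u\ge u_-\id_{B(0,r_u)},\qquad \supp u\subset B(0,R_u),
\]
with $u_->0$, $0<r_u\le1/24$ and $R_u\in\N$. We set $U:=\sum_ku_k$ and $C_u:=\|U\|_\infty$. By (V1) we can fix a compact set $A\subset[0,1]$ and a number $\rho_->0$ such that
\begin{equation}\label{eq:A}
 P_0(ds)\ge\rho_-\id_A(s)\,ds,\qquad 0<\rho_-|A|<1 .
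\end{equation}

Let $\Sigma$ be the almost sure spectrum of $H$ and
$\nu(J):=\E[\Tr(\id_{\Lambda_1}\id_J(H)\id_{\Lambda_1})]$
the density of states measure. It is the vague limit of $J\mapsto L^{-d}\,\E[\Tr\id_J(H_{\Lambda_L})]$, see \cite{PF}. If $\nu$ is absolutely continuous, its density $\nu'$ is the density of states (DOS).

\subsection{Bounds on the DOS}

Let $e_1(t,\theta)\le e_2(t,\theta)\le\dots$, with $\theta\in(\R/2\pi\Z)^d$, be the Floquet eigenvalues of the periodic operator $H(t):=H_0+tU$. Denote the $n$th band, the range of $e_n(t,\cdot)$, by $[\alpha_n(t),\beta_n(t)]$. For $a<b$ put
\[
 \Sigma_{a,b}:=\bigcup_{n\in\N}\big(\alpha_n(a),\beta_n(b)\big).
\]

\begin{theorem}\label{th:lower}
Suppose $[a,b]\subset\supp P_0$ with $a<b$, and let $I\subset\Sigma_{a,b}$ be a compact interval. There are $C_{W,-},L_0>0$ such that
\begin{equation}\label{eq:lower}
 \E\big[\Tr\id_J(H_\Lambda)\big]\ge C_{W,-}\,|J|\,|\Lambda|
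\end{equation}
for all Borel sets $J\subset I$ and all cubes $\Lambda$ of side length $L\ge L_0$.
\end{theorem}

Here $\supp P_0$ is the topological support. If it equals $[0,1]$, then by \cite{KSS}
\[
 \Sigma=\bigcup_{t\in[0,1]}\sigma(H(t))=\bigcup_{n\in\N}[\alpha_n(0),\beta_n(1)].
\]
In this case $\Sigma\setminus\Sigma_{0,1}$ has only finitely many points in each bounded interval. These points have to be excluded.

\begin{proposition}\label{pr:sharp}
Let $\supp P_0=[0,1]$. If $d=1$, assume also that $P_0$ has a bounded density. Then for every $E_0\notin\Sigma_{0,1}$ and every $p\in\N$,
\[
 \nu([E_0-\eps,E_0+\eps])=O(\eps^p)\qquad(\eps\searrow0).
\]
\end{proposition}

In two or more dimensions there is a matching upper bound.

\begin{theorem}\label{th:upper}
Let $d\ge2$ and let $I\subset\R$ be a compact interval. There are $C,c>0$ such that, for all Borel sets $J\subset I$ and all $\Lambda$,
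\[
 \E\big[\Tr\id_J(H_\Lambda)\big]\le C|\Lambda|\big(|J|+e^{-c|\Lambda|}\big).
\]
\end{theorem}

Letting $L\to\infty$ in the two theorems and using Proposition~\ref{pr:sharp}, we obtain the following.

\begin{corollary}\label{cor:dos}
Let $d\ge2$. Then $\nu$ is absolutely continuous and $\nu'$ is locally bounded. If $\supp P_0=[0,1]$ and $I$ is a compact interval of positive length, then
\[
 \essinf_{E\in I}\nu'(E)>0\quad\Longleftrightarrow\quad I\subset\Sigma_{0,1}.
\]
\end{corollary}

\begin{remarks}\leavevmode
\begin{enumerate}
\item The closest earlier result is \cite[Thm.~1.1]{G}. It assumes $U\ge C_{u,-}>0$ and that $P_0$ has a density bounded above and away from zero on $[0,1]$. Its energy range is the interior of $\sigma(H_0)+[0,C_{u,-}]$. In \cite{DGHKM} localisation is required in addition.

\item That range should be read as $\sigma(H_0)+(0,C_{u,-})$, which is what the proof in \cite{DGHKM} uses. Indeed, suppose $U\equiv C_{u,-}$ equals the length of a gap of $H_0$. The upper end of the gap is then interior to $\sigma(H_0)+[0,C_{u,-}]$, but Proposition~\ref{pr:sharp} applies to it. The set $\sigma(H_0)+(0,C_{u,-})$ is always contained in $\Sigma_{0,1}$, because $\beta_n(1)\ge\beta_n(0)+C_{u,-}$.

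\item The Wegner estimates of \cite{CHK,Kl} transfer the modulus of continuity of $P_0$ to $\nu$. They give a bounded DOS when $P_0$ has a bounded density, whereas Theorem~\ref{th:upper} allows atoms.

\item We do not treat purely singular distributions or sign-changing $u$, and our constant $C_{W,-}$ is not explicit.
\end{enumerate}
\end{remarks}

\subsection{Bounds on the spectral shift function}

For semibounded operators $h,h'$ with discrete spectrum, set $N(E,h):=\Tr\id_{(-\infty,E]}(h)$. Their spectral shift function is
\[
 \xi(E,h,h'):=N(E,h)-N(E,h').
\]
Let $\overline{\Lambda_l(x_0)}\subset\Lambda$. For $\star\in\{D,N\}$, let $H^\star_{\rm in}$ and $H^\star_{\rm out}$ be the restrictions of $H$ to $\Lambda_l(x_0)$ and to $\Lambda\setminus\overline{\Lambda_l(x_0)}$ with a Dirichlet or Neumann condition on $\partial\Lambda_l(x_0)$. The condition on $\partial\Lambda$ is always Dirichlet. We abbreviate
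\[
 \xi_{\rm in}(E):=\xi(E,H^N_{\rm in},H^D_{\rm in})\ge0,\qquad
 \xi_{\rm out}(E):=\xi(E,H^N_{\rm out},H^D_{\rm out})\ge0 .
\]

\begin{theorem}\label{th:ssf}
Let $I\subset\R$ be a compact interval and $M>0$. There is $C>0$ such that the following holds for all $E\in I$, all $p\ge1$ and all $\Lambda$.
\begin{enumerate}
\item If $l\ge1$ and $\overline{\Lambda_l(x_0)}\subset\Lambda$, then
\[
 \E\big[(\xi_{\rm in}(E)+\xi_{\rm out}(E))^p\big]^{1/p}\le C\,p^d\,l^{d-1}.
\]
\item If $V$ is non-random, $\|V\|_\infty\le M$, and $V$ vanishes outside a union of $m$ unit cubes, then
\[
 \E\big[|\xi(E,H_\Lambda,H_\Lambda+V)|^p\big]^{1/p}\le C\,p^d\,m .
\]
\end{enumerate}
\end{theorem}

By bracketing, (i) also bounds $\xi(E,H_\Lambda,H^\star_{\rm in}\oplus H^\star_{\rm out})$. For $p=1$, under a covering condition and for a bounded density, bounds of this type are \cite[Thms.~1.4 and 1.7]{G}. Our proof also yields the following a priori bound on the resolvent.

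\begin{proposition}\label{pr:res}
Let $I\subset\R$ be a compact interval and $\varrho,\eta>0$. There are $T,L_1>0$ such that for all $E\in I$, all $\Lambda$ with $L\ge L_1$ and all $x\in\Lambda$, with probability at least $1-\eta$,
\begin{equation}\label{eq:res}
 E\notin\sigma(H_\Lambda)\quad\text{and}\quad
 \big\|\id_{\Lambda_\varrho(x)}(H_\Lambda-E)^{-1}\id_{\Lambda_\varrho(x)}\big\|\le T .
\end{equation}
\end{proposition}

Section~\ref{sec:lower} derives Theorem~\ref{th:lower} from Theorem~\ref{th:ssf} and Proposition~\ref{pr:res}. These two results are established in Section~\ref{sec:ssf}. Section~\ref{sec:rest} treats Theorem~\ref{th:upper} and Proposition~\ref{pr:sharp}. Three deterministic estimates are collected in the Appendix.

\section{Proof of Theorem \ref{th:lower}}\label{sec:lower}

\subsection{Reduction to level crossings}

Let $H_\Lambda^{k,s}$ be $H_\Lambda$ with $\omega_k$ replaced by $s$. Its ordered eigenvalues $\lambda_n(s)$ are non-decreasing Lipschitz functions. By first-order perturbation theory,
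$\Tr(u_k\id_J(H^{k,s}_\Lambda))=\sum_n\lambda_n'(s)\id_J(\lambda_n(s))$
for almost every $s$. For a compact set $F$ and a bounded Borel set $J$, a change of variables gives a version of the Birman--Solomyak formula \cite{BS}:
\begin{equation}\label{eq:area}
 \int_F\Tr\big(u_k\id_J(H^{k,s}_\Lambda)\big)\,ds=\sum_n|J\cap\lambda_n(F)| .
\end{equation}
Define the crossing event
\[
 \cC_k(E,F):=\big\{\omega:\ E\in\sigma(H_\Lambda^{k,s})\text{ for some }s\in F\big\}.
\]
It does not depend on $\omega_k$, and the defining condition is closed in $(E,\omega)$. From $U\le C_u$, \eqref{eq:A} and \eqref{eq:area} we get
\begin{equation}\label{eq:cross}
 \E\big[\Tr\id_J(H_\Lambda)\big]\ge\frac1{C_u}\sum_{k\in\Lambda\cap\Z^d}\E\big[\Tr(u_k\id_J(H_\Lambda))\big]
 \ge\frac{\rho_-}{C_u}\int_J\sum_{k\in\Lambda\cap\Z^d}\PP\big(\cC_k(E,A)\big)\,dE .
\end{equation}
We have to bound the last sum from below by $c|\Lambda|$. We first produce crossings in $[a,b]$ and then move them into $A$.

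\subsection{Crossings from Dirichlet--Neumann bracketing}

The next proof combines the bracketing argument of \cite{DGHKM} with a resampling of the couplings.

\begin{lemma}\label{lem:cross}
For $E_0\in\Sigma_{a,b}$ there are $\delta,q,l>0$ with the following property. If $|E-E_0|\le\delta$, $j\in\Z^d$ and $\overline{\Lambda_l(j)}\subset\Lambda$, then $\PP(\cC_k(E,[a,b]))\ge q$ for some $k\in\Lambda_l(j)\cap\Z^d$.
\end{lemma}

\begin{proof}
The integrated density of states of $H(t)$ is
\[
 \mathcal N_t(E)=(2\pi)^{-d}\sum_n|\{\theta:e_n(t,\theta)\le E\}| .
\]
It is continuous in $E$, and it is the limit of the normalised Dirichlet and Neumann counting functions on large cubes, see \cite{Ku,PF}. As $U$ is bounded, it is jointly continuous in $(t,E)$.

Choose $n$ with $\alpha_n(a)<E_0<\beta_n(b)$. By unique continuation, no Floquet eigenfunction vanishes on a ball. Hence $e_n(a,\theta)<e_n(b,\theta)$ for all $\theta$. The non-empty open sets $\{e_n(a,\cdot)<E_0\}$ and $\{e_n(b,\cdot)>E_0\}$ therefore cover the torus. Since the torus is connected, they intersect, and so $\mathcal N_a(E_0)>\mathcal N_b(E_0)$. Fix $0<\delta<(b-a)/2$ with
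\[
 \gamma:=\mathcal N_{a+\delta}(E_0-\delta)-\mathcal N_{b-\delta}(E_0+\delta)>0 .
\]

Let $\mathcal B:=\{k\in\Z^d:B(k,R_u)\subset\Lambda_l(j)\}$ and $l':=l-4R_u$. The operators $H^\star_{\rm out}$ for the cube $\Lambda_l(j)$ do not depend on the couplings in $\mathcal B$, while the potential in $\Lambda_{l'}(j)$ depends only on them. Suppose that $\omega$ and $\omega'$ agree outside $\mathcal B$ and that
\begin{equation}\label{eq:lowhigh}
 \omega_k\in[a,a+\delta],\qquad\omega'_k\in[b-\delta,b]\qquad(k\in\mathcal B).
\end{equation}
Cut $\Lambda_l(j)\setminus\Lambda_{l'}(j)$ into $O(l^{d-1})$ rectangular boxes with sides at most one. Each carries a bounded number of Neumann eigenvalues below $E_0+1$. Bracketing gives
\begin{align*}
 N(E,H_{\omega,\Lambda})&\ge N(E,H^D_{\rm out})+N\big(E_0-\delta,H(a+\delta)^D_{\Lambda_{l'}}\big),\\
 N(E,H_{\omega',\Lambda})&\le N(E,H^N_{\rm out})+N\big(E_0+\delta,H(b-\delta)^N_{\Lambda_{l'}}\big)+Cl^{d-1}.
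\end{align*}
For large $l$ it follows that
\begin{equation}\label{eq:flow}
 N(E,H_{\omega,\Lambda})-N(E,H_{\omega',\Lambda})\ge\gamma l^d/2-\xi_{\rm out}(E).
\end{equation}
By Theorem~\ref{th:ssf} and Markov's inequality we can fix $l$, independently of $E$, $j$ and $\Lambda$, so that the right-hand side is positive with probability at least $1/2$.

Now let $\omega'$ arise from $\omega$ by independently resampling the couplings in $\mathcal B$. With probability at least
\[
 q_0:=\tfrac12\big(P_0([a,a+\delta])\,P_0([b-\delta,b])\big)^{\#\mathcal B}>0,
\]
condition \eqref{eq:lowhigh} holds and the left-hand side of \eqref{eq:flow} is positive. Pass from $\omega$ to $\omega'$ one coupling at a time, in a fixed order. On this event the counting function changes at some site $k$. By continuity of the eigenvalues, the configuration before that step lies in $\cC_k(E,[a,b])$. Every intermediate configuration has law $\PP$. Hence $\sum_{k\in\mathcal B}\PP(\cC_k(E,[a,b]))\ge q_0$, and we take $q:=q_0/\#\mathcal B$.
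\end{proof}

\subsection{Moving a crossing into the set $A$}

The set $A$ may have empty interior, so continuity does not suffice to reach it. We use density points instead, in the manner of Steinhaus' theorem on sum sets.

\begin{lemma}\label{lem:move}
Let $I\subset\R$ be a compact interval and $q>0$. There are $\varrho,L_1,q_1>0$ with the following property. If $E\in I$, $L\ge L_1$, $\Lambda_\varrho(k)\subset\Lambda$ and $\PP(\cC_k(E,[a,b]))\ge q$, then $\PP(\cC_{k_1}(E,A))\ge q_1$ for some $k_1\in\Lambda_\varrho(k)\cap\Z^d$.
\end{lemma}

\begin{proof}
All constants in this proof are independent of $E,k,\Lambda$ and $\omega$.

\emph{Step 1: a good event.}
By the theorems of Lebesgue and Egorov there is a Borel set $A'\subset A$ with $|A'|>0$ and
\begin{equation}\label{eq:dens}
 \lim_{r\searrow0}\ \sup_{y\in A'}\frac{|[y-r,y+r]\setminus A|}{r}=0 .
\end{equation}
We have $P_0(A')>0$. Choose an integer $R\ge R_u$ such that, with probability at least $1-q/4$, at least two sites $i$ with $0<|i-k|\le R$ have $\omega_i\in A'$. Put $\varrho:=62R$ and $\chi:=\id_{\Lambda_\varrho(k)}$, and take $T,L_1$ from Proposition~\ref{pr:res} with $\eta=q/4$. By the pigeonhole principle there are two distinct sites $k_1,k_2\ne k$ within distance $R$ of $k$ such that
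\[
 \mathcal G:=\cC_k(E,[a,b])\cap\{\omega_{k_1},\omega_{k_2}\in A'\}\cap\{\text{\eqref{eq:res} holds with }x=k\}
\]
has probability at least $\frac q2(2R+1)^{-2d}$.

\emph{Step 2: a Birman--Schwinger eigenvalue.}
Fix $\omega\in\mathcal G$ and $s^*\in[a,b]$ with $E\in\sigma(H^{k,s^*}_\Lambda)$. For $v\in[-r_1,r_1]^2$ set
\[
 h_v:=H_\Lambda+v_1u_{k_1}+v_2u_{k_2}-E .
\]
The perturbation is supported in $\Lambda_\varrho(k)$. If $r_1C_uT\le1/2$, a Neumann series shows that $h_v$ is invertible and $\|\chi h_v^{-1}\chi\|\le2T$. The compact self-adjoint operator $K(v):=u_k^{1/2}h_v^{-1}u_k^{1/2}$ is analytic in $v$, with
\[
 \partial_{v_i}K(v)=-u_k^{1/2}h_v^{-1}u_{k_i}h_v^{-1}u_k^{1/2},\qquad
 \|\partial_{v_i}K(v)\|\le\gamma_+:=4T^2C_u^2 .
\]
By the Birman--Schwinger principle, $\mu_0:=-1/(s^*-\omega_k)$ is an eigenvalue of $K(0)$, and $1\le|\mu_0|\le C_uT$. Let $\mu(v)$ be the eigenvalue of $K(v)$ with the same min--max index, counted from above if $\mu_0>0$ and from below otherwise. It is $\gamma_+$-Lipschitz in each variable. We decrease $r_1$ so that $|\mu(v)|\ge1/2$.

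On every coordinate line $\mu$ is piecewise analytic. Apart from isolated points of the line,
\[
 \partial_{v_i}\mu=-\|u_{k_i}^{1/2}\psi\|^2,\qquad\psi:=h_v^{-1}u_k^{1/2}\phi,
\]
where $\phi$ is a suitable normalised eigenvector of $K(v)$ for $\mu(v)$. The function $\psi$ satisfies
\[
 (h_v-\mu^{-1}u_k)\psi=0,\qquad\|u_k^{1/2}\psi\|=|\mu|\ge\tfrac12,\qquad\|\chi\psi\|\le2TC_u^{1/2}.
\]
In particular, $\|\psi\|_{B(x,1)}\ge c$ for some $x\in B(k,R_u)$. Since $|x-k_i|\le2R$ and $B(x,30R)\subset\Lambda_\varrho(k)$, Lemma~\ref{lem:ucp} gives $\|\psi\|_{B(k_i,r_u)}\ge c$. Hence there is $\gamma_->0$ such that, almost everywhere on every coordinate line,
\begin{equation}\label{eq:bilip}
 \gamma_-\le-\partial_{v_i}\mu\le\gamma_+\qquad(i=1,2).
\end{equation}

\emph{Step 3: level curves of $\mu$.}
Let $\vartheta:=\gamma_-/\gamma_+\le1$. By \eqref{eq:dens}, fix $0<r\le r_1$ with
\begin{equation}\label{eq:dens2}
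 |[y-r,y+r]\setminus A|\le\vartheta^2r/4\qquad(y\in A').
\end{equation}
As $|s^*-\omega_k|\ge(C_uT)^{-1}$, there is $r_2>0$ such that $\mu_s:=-1/(s-\omega_k)$ obeys $|\mu_s-\mu_0|\le\gamma_-r/2$ whenever $|s-s^*|\le r_2$. Fix such an $s$.

For $|v_2|\le\vartheta r/2$ we have $|\mu(0,v_2)-\mu_s|\le\gamma_-r$. By \eqref{eq:bilip} there is a unique $\Phi(v_2)\in[-r,r]$ with $\mu(\Phi(v_2),v_2)=\mu_s$, and both $\Phi$ and its inverse are $\vartheta^{-1}$-Lipschitz. By \eqref{eq:dens2}, each of the conditions
\[
 \omega_{k_2}+v_2\in A,\qquad\omega_{k_1}+\Phi(v_2)\in A
\]
fails only for a set of $v_2$ of measure at most $\vartheta r/4$. So both hold on a set of measure at least $\vartheta r/2$.

For such $v_2$ and $v=(\Phi(v_2),v_2)$, the operator $h_v+(s-\omega_k)u_k$ has a non-trivial kernel. Thus, replacing $\omega_k$ by $s$ and $\omega_{k_2}$ by $\omega_{k_2}+v_2$ produces a configuration in $\cC_{k_1}(E,A)$. Consider the conditional probability of $\cC_{k_1}(E,A)$ given the couplings outside $\{k,k_1,k_2\}$. We have shown that on $\mathcal G$ it is at least
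\[
 \frac{\rho_-\vartheta r}{2}\inf_{y\in[a,b]}P_0([y-r_2,y+r_2]).
\]
The infimum is positive because $[a,b]$ is a compact subset of $\supp P_0$. Taking the expectation proves the lemma.
\end{proof}

\subsection{Conclusion}

Fix $E_0\in I$. Take $\delta,q,l$ from Lemma~\ref{lem:cross}, and then $\varrho,L_1,q_1$ from Lemma~\ref{lem:move}. For large $L$, the cube $\Lambda$ contains at least $c|\Lambda|$ disjoint cubes $\Lambda_{l+\varrho}(j)$ with $j\in\Z^d$. If $E\in I$ and $|E-E_0|\le\delta$, each of them contains a site $k_1$ with $\PP(\cC_{k_1}(E,A))\ge q_1$. Now \eqref{eq:cross} yields \eqref{eq:lower} for $J\subset I\cap[E_0-\delta,E_0+\delta]$. Finitely many such intervals cover $I$, and both sides of \eqref{eq:lower} are additive in $J$. \qed

\section{Proof of Theorem \ref{th:ssf} and Proposition \ref{pr:res}}\label{sec:ssf}

We absorb the energy into the potential. For a Dirichlet Schr\"odinger operator $h$ on $\Lambda$ and a bounded function $W\ge0$, put
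\[
 \Xi(h;W):=\xi(0,h-W,h+W)\ge0 .
\]
This is non-decreasing in $W$. For a finite family $Y_i\ge0$, telescoping gives
\begin{equation}\label{eq:tele}
 \Xi\Big(h;\sum_iY_i\Big)=\sum_i\Xi(h+V_i;Y_i),\qquad V_i:=\sum_{j<i}Y_j-\sum_{j>i}Y_j .
\end{equation}

Let $\sv(t,K)$ be the number of singular values of a compact operator $K$ that exceed $t$. It equals $\sv(t,K^*)$, and it is the least codimension of a closed subspace on which $\|K\phi\|\le t\|\phi\|$. Suppose $h$ is invertible and let $K=W^{1/2}h^{-1}W^{1/2}$. Then $\dim\ker(h+sW)=\dim\ker(1+sK)$, which vanishes outside a discrete set of $s$. Counting the eigenvalues of $h+sW$ that pass through zero gives $\Xi(h;W)=\sum_{s\in[-1,1)}\dim\ker(1+sK)$. Hence
\begin{equation}\label{eq:BS}
 \sv(1,K)\le\Xi(h;W)\le\sv(\tfrac12,K).
\end{equation}
Splitting a perturbation into local pieces and applying the Birman--Schwinger principle is also the starting point of \cite{G}; see \cite[App.~D]{AENSS} as well.

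Throughout this section we fix $M\ge2C_u$ and an integer $\varrho\ge2R_u$, on which the constants may depend. We set
\[
 \chi_x:=\id_{\Lambda_\varrho(x)},\qquad m_0:=\|V_0\|_\infty+M+2C_u,\qquad M_*:=m_0+1+C_u,
\]
and $\Lambda^\#:=\{k\in\Z^d:B(k,r_u)\subset\Lambda\}$. For $S\subset\Lambda^\#$ and $x\in\Lambda$ define
\begin{equation}\label{eq:Wkappa}
 W_x:=\sum_{k\in S}e^{-|k-x|}u_k,\qquad
 \kappa_x:=\max_{y\in\overline\Lambda}\exp\Big(C_0\big(1+\dist(y,S)\big)^{3/2}-\tfrac12|y-x|\Big).
\end{equation}
The number $\kappa_x\ge1$ is used only when $S\neq\emptyset$. The constant $C_0$ is that of Lemma~\ref{lem:weight} for potentials bounded by $M_*+1$.

\subsection{A deterministic comparison}

\begin{lemma}\label{lem:det}
Let $S\ne\emptyset$, $x\in\Lambda$, $t\ge2$ and $h=-\Delta_\Lambda+V$ with $\|V\|_\infty\le M_*$. Then
\begin{equation}\label{eq:det}
 \Xi(h;M\chi_x)\le C\log^d(\kappa_xt)+\Xi(h;W_x/t).
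\end{equation}
If $\Xi(h;W_x/t)=0$, then $h$ is invertible and $\|\chi_xh^{-1}\chi_x\|\le C\kappa_x^2t$.
\end{lemma}

\begin{proof}
We drop the index $x$. Counting functions are right-continuous. Replacing $h$ by $h-\eta$ with a small $\eta>0$ if necessary, we may assume for \eqref{eq:det} that $G:=h^{-1}$ exists. Let
\[
 \eps:=\min\big\{(4M)^{-1},(1+C_u^{1/2})^{-1}\big\},\qquad
 n:=\big\lceil\log_2(2\kappa t/\eps)+2/\eps\big\rceil\le C\log(\kappa t).
\]
By Lemmas~\ref{lem:weight} and \ref{lem:codim} there is a closed subspace $\mathcal X_n$ of codimension at most $Cn^d$ such that
\[
 \|\chi\psi\|\le2^{-n}\kappa\big(\|W^{1/2}\psi\|+\|h\psi\|\big)+n^{-1}\|h\psi\|
 \le\eps\big(t^{-1}\|W^{1/2}\psi\|+\|h\psi\|\big)
\]
for all $\psi\in\mathcal X_n$ in the domain of $h$. Apply this to $\psi=GY\phi$, where $Y$ is a bounded operator. We obtain
\[
 \sv\big(\eps(1+\|Y\|),\chi GY\big)\le Cn^d+\sv(t,W^{1/2}GY).
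\]
We use this with $Y=\chi$, take the adjoint, and use it again with $Y=W^{1/2}$, for which $\eps(1+\|Y\|)\le1\le t$. This gives
\[
 \sv(2\eps,\chi G\chi)\le Cn^d+\sv(t,\chi GW^{1/2})\le2Cn^d+\sv(t,W^{1/2}GW^{1/2}).
\]
Now \eqref{eq:det} follows from \eqref{eq:BS}.

Suppose that $\Xi(h;W/t)=0$. By unique continuation the eigenvalues of $h+sW$ increase strictly in $s$, so $0\notin\sigma(h)$. By \eqref{eq:BS}, $\|W^{1/2}GW^{1/2}\|\le t$. Lemma~\ref{lem:weight} gives $\|\chi GY\|\le\kappa(\|W^{1/2}GY\|+\|Y\|)$. The same two choices of $Y$ yield
$\|\chi G\chi\|\le\kappa\big(\kappa(t+C_u^{1/2})+1\big)$.
\end{proof}

\subsection{Averaging and iteration}

By \eqref{eq:A} we can realise the couplings as
\[
 \omega_k=\sigma_k\zeta_k+(1-\sigma_k)\zeta_k',
\]
with all variables on the right independent. Here $\sigma_k\in\{0,1\}$ has mean $\rho_-|A|$, the variable $\zeta_k$ is uniform on $A$, and $\zeta'_k\in[0,1]$. From now on $S$ is the random set $\{k\in\Lambda^\#:\sigma_k=1\}$.

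For $y\in\overline\Lambda$ and $r\le\sqrt d\,L$, the ball $B(y,r)$ contains at least $(r/\sqrt d-2)_+^d$ points of $\Lambda^\#$. Larger distances to a non-empty $S$ do not occur. Therefore
$\PP(S\ne\emptyset,\ \dist(y,S)\ge r)\le Ce^{-cr^d}$ for all $r\ge0$.

Every point of $\overline\Lambda$ lies within distance $2\sqrt d$ of $\Lambda^\#$. So $\log\kappa_x>s\ge0$ implies that $\dist(k,S)\ge c(s+|k-x|)^{2/3}-C$ for some $k\in\Lambda^\#$. A union bound over $k$ gives the first of the estimates
\begin{equation}\label{eq:kappa}
 \PP(S\ne\emptyset,\ \log\kappa_x>s)\le C\exp(-cs^{2d/3}),\qquad\PP(S=\emptyset)\le e^{-c|\Lambda|},
\end{equation}
and the second holds because $\#\Lambda^\#\ge c|\Lambda|$. When $S=\emptyset$ we use the trivial bound $\Xi\le C|\Lambda|$, which is uniform over potentials with a fixed supremum bound.

\begin{lemma}\label{lem:iter}
For all non-random $V$ with $\|V\|_\infty\le M$, all $x\in\Lambda$ and all $t\ge2$,
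\[
 \E\big[\Xi(H_\Lambda+V;W_x/t)\big]\le C/t .
\]
\end{lemma}

\begin{proof}
Put $h_{S,V'}:=-\Delta_\Lambda+V'+\sum_{k\in S}\zeta_ku_k$ and
\begin{align*}
 X(m)&:=\sup_{x\in\Lambda}\E_S\Big[\sup_{\|V'\|_\infty\le m}\E_\zeta\big[\Xi(h_{S,V'};M\chi_x)\big]\Big],\\
 X(m,t)&:=\sup_{x\in\Lambda}\E_S\Big[\sup_{\|V'\|_\infty\le m}\E_\zeta\big[\Xi(h_{S,V'};W_x/t)\big]\Big].
\end{align*}
The average over $S$ is a finite sum, and the supremum allows $V'$ to depend on $S$. Lemma~\ref{lem:det} and \eqref{eq:kappa} show that
\begin{equation}\label{eq:it1}
 X(m)\le C\log^dt+X(m,t)\qquad(m\le m_0+1).
\end{equation}

For a bound in the other direction, put $s_k:=e^{-|k-x|}/t\le1/2$. By \eqref{eq:tele},
\[
 \Xi(h_{S,V'};W_x/t)=\sum_{k\in S}\Xi(h_{S,V'+V_k};s_ku_k),
\]
where $V_k$ does not depend on $\zeta$ and $\|V_k\|_\infty\le C_u/t$. Fix $k\in S$ and all $\zeta_j$ with $j\ne k$. Let $f(s)$ be $N(0,h_{S,V'+V_k})$ evaluated at $\zeta_k=s$. Since $f$ is non-increasing, the $\zeta_k$-average of the $k$th term is at most
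\[
 \frac1{|A|}\int_0^1\big(f(s-s_k)-f(s+s_k)\big)\,ds\le\frac{2s_k}{|A|}\big(f(-1)-f(2)\big).
\]
As $2u_k\le M\chi_k$, we have $f(-1)-f(2)\le\Xi(h_{S,V'+V_k};M\chi_k)$ for every value of $\zeta_k\in[0,1]$. Averaging and summing over $k$, we find
\begin{equation}\label{eq:it2}
 X(m,t)\le\frac{C_1}{t}\,X(m+C_u/t),
\end{equation}
where $C_1$ depends only on $d$ and $|A|$.

For $i\ge1$ let $t_i:=2^i\max\{1,C_1,C_u\}$ and $m_i:=m_{i-1}+C_u/t_i$. Then $m_i\le m_0+1$, and \eqref{eq:it1} and \eqref{eq:it2} give
\[
 X(m_{i-1})\le C\log^dt_i+\tfrac12X(m_i).
\]
For fixed $\Lambda$ we have $2^{-i}X(m_i)\le2^{-i}C|\Lambda|\to0$. Iterating, we obtain
\[
 X(m_0)\le C\sum_{i\ge1}2^{1-i}\log^dt_i<\infty,
\]
a bound that does not depend on $\Lambda$.

Finally, condition on all $\sigma_k$, all $\zeta'_k$, and the $\zeta_k$ with $k\notin\Lambda^\#$. Then $H_\Lambda+V=h_{S,V'}$ with $\|V'\|_\infty\le m_0-C_u$. By \eqref{eq:it2}, the expectation in the lemma is at most $X(m_0-C_u,t)\le C_1X(m_0)/t$.
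\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:res}]
We may enlarge $\varrho$ to an integer $\varrho\ge2R_u$. Take $M\ge\max_{E\in I}|E|$ and $V=-E$. Since $\Xi$ is integer-valued, Lemma~\ref{lem:iter} and \eqref{eq:kappa} provide $t$ and $L_1$ such that, for $L\ge L_1$, the event
\[
 \{S\ne\emptyset,\ \kappa_x\le t,\ \Xi(H_\Lambda-E;W_x/t)=0\}
\]
has probability at least $1-\eta$. On this event Lemma~\ref{lem:det} gives \eqref{eq:res} with $T=Ct^3$.
\end{proof}

\begin{lemma}\label{lem:mom}
For all non-random $V$ with $\|V\|_\infty\le M$, all $x\in\Lambda$ and all $p\ge1$,
\[
 \E\big[\Xi(H_\Lambda+V;M\chi_x)^p\big]^{1/p}\le Cp^d .
\]
\end{lemma}

\begin{proof}
Write $\Xi$ for the random variable in question. If $d=1$, inserting Dirichlet conditions at the ends of $\Lambda_\varrho(x)$ changes each counting function by at most two. So $\Xi$ is bounded by a constant.

Let $d\ge2$ and $s\ge1$. Use \eqref{eq:det} with $t=e^s$, together with Lemma~\ref{lem:iter} and \eqref{eq:kappa}. This gives
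\[
 \PP\big(S\ne\emptyset,\ \Xi>C(2s)^d\big)\le Ce^{-cs^{4/3}}+Ce^{-s}.
\]
The event $\{S=\emptyset,\ \Xi>s^d\}$ is empty unless $|\Lambda|\ge cs^d$, so its probability is at most $e^{-cs^d}$. Thus $\Xi^{1/d}$ has a uniform exponential tail, which implies the claim.
\end{proof}

\subsection{From potentials to boundary conditions}

Let $h:=H_\Lambda-E$ with $E\in I$. Let $\lambda>0$, and let $Z\subset\Lambda$ be a Borel set covered by $m$ unit cubes. Split $Z$ into at most $m$ disjoint pieces, each contained up to a null set in some $\Lambda_\varrho(x)$ with $x\in\Lambda$. We apply \eqref{eq:tele}, Minkowski's inequality, and Lemma~\ref{lem:mom} with $M\ge\lambda+\max_{E\in I}|E|$. The result is
\begin{equation}\label{eq:Z}
 \E\big[\Xi(h;\lambda\id_Z)^p\big]^{1/p}\le C_\lambda\,p^d\,m .
\end{equation}
This proves Theorem~\ref{th:ssf}(ii), because $|\xi(0,h,h+V)|\le\Xi(h;\lambda\id_Z)$ whenever $|V|\le\lambda\id_Z$ on $\Lambda$.

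For part (i), let $h^\star:=(H^\star_{\rm in}\oplus H^\star_{\rm out})-E$, so that $h^N\le h\le h^D$. Let $\delta(x)$ be the distance from $x$ to $\Gamma:=\partial\Lambda_l(x_0)$ in the maximum norm. Define
\[
 Z:=\{x\in\Lambda:\delta(x)<1\},\quad
 \varphi:=\tfrac\pi2\min\{1,(2\delta-1)_+\},\quad g_1:=\sin\varphi,\quad g_2:=\cos\varphi .
\]
Then $g_1$ vanishes near $\Gamma$, $g_2$ vanishes on $\Lambda\setminus Z$, and $|\nabla g_1|^2+|\nabla g_2|^2\le\pi^2\id_Z$ on $\Lambda$.

Let $V\in\{0,\pi^2\id_Z\}$. For $\psi$ in the form domain of $h^N$, the IMS localisation formula gives the inequality of quadratic forms
\[
 (h^N+V)[\psi]\ge(h^D+V-\pi^2\id_Z)[g_1\psi]+(h^N+V-\pi^2)[g_2\psi].
\]
The map $\psi\mapsto(g_1\psi,g_2\psi)$ is an isometry into $L^2(\Lambda)\oplus L^2(Z)$. The set $Z\setminus\Gamma$ can be cut into at most $Cl^{d-1}$ rectangular boxes with sides at most one. The min--max principle and Neumann bracketing on these boxes yield
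\[
 N(0,h^N+V)\le N(0,h^D+V-\pi^2\id_Z)+Cl^{d-1}.
\]
Together with $h^N\le h\le h^D$, the two choices of $V$ give
\[
 N(0,h^N)\le N(0,h-\pi^2\id_Z)+Cl^{d-1},\qquad
 N(0,h+\pi^2\id_Z)\le N(0,h^D)+Cl^{d-1}.
\]
Therefore
\[
 \xi_{\rm in}(E)+\xi_{\rm out}(E)=N(0,h^N)-N(0,h^D)\le\Xi(h;\pi^2\id_Z)+Cl^{d-1},
\]
and \eqref{eq:Z} with $m\le Cl^{d-1}$ completes the proof of Theorem~\ref{th:ssf}. \qed

\section{Proof of Theorem \ref{th:upper} and Proposition \ref{pr:sharp}}\label{sec:rest}

\begin{proof}[Proof of Theorem \ref{th:upper}]
We keep the notation of Section~\ref{sec:ssf}, with $M\ge\max_{E\in I}|E|$. The event $S=\emptyset$ contributes at most $C|\Lambda|e^{-c|\Lambda|}$. If $S\ne\emptyset$, we apply Lemma~\ref{lem:weight} to each eigenfunction with eigenvalue in $J$ and get
\[
 \Tr\big(\chi_x\id_J(H_\Lambda)\big)\le\kappa_x^2\sum_{k\in S}e^{-|k-x|}\Tr\big(u_k\id_J(H_\Lambda)\big).
\]
By \eqref{eq:area} with $F=[0,1]$, the $\zeta_k$-average of the last trace is at most
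\[
 \frac1{|A|}\int_J\xi(E,H^{k,0}_\Lambda,H_\Lambda^{k,1})\,dE\le\frac1{|A|}\int_J\Xi(H_\Lambda-E;M\chi_k)\,dE,
\]
whatever the value of $\zeta_k$ on the right. The factor $\kappa_x$ depends only on $S$. Since $2d/3>1$, \eqref{eq:kappa} implies $\E[\kappa_x^4\id_{\{S\ne\emptyset\}}]\le C$. The Cauchy--Schwarz inequality and Lemma~\ref{lem:mom} with $p=2$ now give
\[
 \E\big[\id_{\{S\ne\emptyset\}}\Tr(\chi_x\id_J(H_\Lambda))\big]\le C|J| .
\]
It remains to cover $\Lambda$ by at most $C|\Lambda|$ cubes $\Lambda_\varrho(x)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:sharp}]
The mechanism is that of Seelmann and T\"aufer \cite{ST}: a sparse set of couplings away from the ends of the support already moves a band edge.

The sequences $\alpha_n(0)$ and $\beta_n(1)$ are non-decreasing and unbounded. Hence there is $n\ge0$ with $\beta_n(1)\le E_0\le\alpha_{n+1}(0)$, where $\beta_0:=-\infty$. Let $0<t\le1/4$, let $R$ be an odd integer, and let $m$ be a large odd multiple of $R$. Divide $\Lambda_m$ into cubes of side $R$. Call $\omega$ \emph{good} if each of them contains a site $k$ with $\omega_k\in[t,1-t]$. The probability that $\omega$ is not good is at most $m^d\eta(t)^{R^d}$, where $\eta(t):=1-P_0([t,1-t])$.

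Let $\omega$ be good. Extend its couplings $m\Z^d$-periodically from $\Lambda_m$, and let $\widetilde H$ be the resulting operator on $\Lambda_m$ with periodic boundary conditions. Let $W$ be the sum of those $u_k$ whose extended coupling lies in $[t,1-t]$. With periodic boundary conditions throughout,
\[
 H(0)+tW\le\widetilde H\le H(1)-tW .
\]
By Floquet theory, eigenvalue number $nm^d+1$ of $H(0)$ is at least $E_0$. If $n\ge1$, eigenvalue number $nm^d$ of $H(1)$ is at most $E_0$.

We use the scale-free unique continuation principle \cite[Cor.~2.3]{NTTV} in the following form. Let $\psi$ be a normalised eigenfunction of $-\Delta+V$ on $\Lambda_m$ with periodic boundary conditions, where $\|V\|_\infty$ and the eigenvalue are at most $M$. If a set $G$ contains a ball of radius $r_u$ in each of the cubes of side $R$, then $\|\psi\|_G^2\ge(r_u/R)^{CR^{4/3}}$ with $C=C(d,M)$.

Consequently, the eigenvalues of $H(0)+sW$ and $H(1)-sW$, $0\le s\le t$, move with speed at least $e^{-C_2R^{3/2}}$ as long as they lie below $E_0+1$. It follows that
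\begin{equation}\label{eq:gap}
 \dist(E_0,\sigma(\widetilde H))\ge2\eps\qquad\text{if}\quad2\eps\le t\,e^{-C_2R^{3/2}} .
\end{equation}

Assume this condition and let $P:=\id_{[E_0-\eps,E_0+\eps]}(H_\omega)$. Choose $g\in C_c^\infty(\Lambda_{m/2})$ with $0\le g\le1$, $g=1$ on $\Lambda_{m/4}$ and $|\nabla g|+|\Delta g|\le C/m$. The potentials of $H_\omega$ and $\widetilde H$ agree on $\supp g$, and $\|\nabla P\|\le C$. Therefore
\[
 2\eps\|gP\|\le\|(\widetilde H-E_0)gP\|\le\eps\|gP\|+C/m,
\]
so that $\|gP\|\le C/(\eps m)$. The kernel of $e^{-H}$ is bounded by $Ce^{-|x-y|^2/4}$. In Hilbert--Schmidt norm this gives
\[
 \|\id_{\Lambda_1}P\|_2\le C\|\id_{\Lambda_1}e^{-H}P\|_2
 \le C\|gP\|+C\|\id_{\Lambda_1}e^{-H}(1-g)\|_2\le\frac C{\eps m}.
\]
For arbitrary $\omega$ the kernel bound gives $\|\id_{\Lambda_1}P\|_2\le C$. Choosing $m$ of order $\eps^{-p-1}$, we arrive at
\[
 \nu([E_0-\eps,E_0+\eps])\le C\eps^{2p}+C\eps^{-d(p+1)}\eta(t)^{R^d}.
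\]

If $d\ge2$, take $t=1/4$ and $R$ of order $|\log\eps|^{3/5}$. Then the condition in \eqref{eq:gap} holds for small $\eps$. Since $\eta(1/4)<1$ and $3d/5>1$, the last term is $O(\eps^p)$.

If $P_0$ has a bounded density, then $\eta(t)\le Ct$. In this case fix $R$ with $R^d\ge p+d(p+1)$ and take $t=2\eps e^{C_2R^{3/2}}$.
\end{proof}

\appendix

\section{A priori bounds: unique continuation and finite codimension}

We rely on the following theorem of Bourgain and Klein \cite[Thm.~3.2]{BKl}, which builds on \cite{BKe} and is restated in \cite[Thm.~2.1]{Kl}. Let $\Omega\subset\R^d$ be open, $\|V\|_\infty\le M$, $\psi\in H^2(\Omega)$ real-valued, and $f:=(-\Delta+V)\psi$. Let $\Theta\subset\Omega$ be bounded and measurable with $\|\psi\|_\Theta>0$, and let $y\in\Omega\setminus\overline\Theta$. Assume that $Q:=\sup_{z\in\Theta}|z-y|\ge1$ and $B(y,6Q+2)\subset\Omega$. Then for $0<\delta\le\min\{\dist(y,\Theta),1/24\}$,
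\begin{equation}\label{eq:BK}
 (\delta/Q)^{m_d(1+M^{2/3})\left(Q^{4/3}+\log(\|\psi\|_\Omega/\|\psi\|_\Theta)\right)}\,\|\psi\|_\Theta^2
 \le\|\psi\|^2_{B(y,\delta)}+\delta^2\|f\|_\Omega^2,
\end{equation}
where $m_d$ depends only on $d$.

\begin{lemma}\label{lem:ucp}
Let $R\ge1$, $|x-y|\le R$, $\Omega:=B(x,15R)$ and $\|V\|_\infty\le M$. Suppose $\psi\in H^2(\Omega)$ satisfies $\|\psi\|_\Omega\le e^D\|\psi\|_{B(x,1)}$ with $D\ge0$. Then, with $C=C(d,M,r_u)$,
\[
 \|\psi\|_{B(x,1)}\le(2R)^{C(R^{4/3}+D)}\big(\|\psi\|_{B(y,r_u)}+\|(-\Delta+V)\psi\|_\Omega\big).
\]
\end{lemma}

\begin{proof}
We may assume that $\psi$ is real, by passing to the real or imaginary part, whichever is larger on $B(x,1)$. Let $\Theta:=B(x,1)\setminus B(y,r_u)$. If $\|\psi\|_\Theta\le\frac12\|\psi\|_{B(x,1)}$, then $\|\psi\|_{B(x,1)}\le2\|\psi\|_{B(y,r_u)}$. Otherwise we apply \eqref{eq:BK} with $\delta=r_u$. Its hypotheses hold because $Q=|x-y|+1\le2R$ and $B(y,6Q+2)\subset B(x,7R+8)\subset\Omega$.
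\end{proof}

In the remaining two lemmas, $\varrho\in\N$, $x\in\Lambda$ and $h=-\Delta_\Lambda+V$ with $\|V\|_\infty\le M$. Functions on $\Lambda$ are extended by zero unless stated otherwise. The next proof uses the reflection from \cite{GK} and a weighted form of the dominating boxes of \cite{RV}.

\begin{lemma}\label{lem:weight}
There is $C_0=C_0(d,M,\varrho,u)$ with the following property. If $\emptyset\ne S\subset\Lambda^\#$ and $W_x,\kappa_x$ are given by \eqref{eq:Wkappa}, then all $\psi$ in the domain of $h$ satisfy
\[
 \|\psi\|_{\Lambda_{\varrho+2}(x)}\le\kappa_x\big(\|W_x^{1/2}\psi\|+\|h\psi\|\big).
\]
\end{lemma}

\begin{proof}
Extend $\psi$ and $f:=h\psi$ to $\R^d$ by repeated odd reflection in the faces of $\Lambda$, and extend $V$ by even reflection. The extensions satisfy $\tilde\psi\in H^2_{\rm loc}(\R^d)$ and $(-\Delta+\tilde V)\tilde\psi=\tilde f$.

The function $g(y):=\|\tilde\psi\|_{B(y,1)}$ is bounded, continuous and invariant under the reflections. Folding a point back into $\overline\Lambda$ does not increase its distance to $x$. Hence $e^{-|y-x|}g(y)$ attains its maximum over $\R^d$ at some $z\in\overline\Lambda$. Maximality implies
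\begin{equation}\label{eq:max}
 \|\psi\|_{\Lambda_{\varrho+2}(x)}\le Ce^{-|z-x|}g(z),\qquad g(y)\le e^{|y-z|}g(z)\quad(y\in\R^d).
\end{equation}

Let $R:=1+\dist(z,S)$ and choose $k\in S$ with $|k-z|\le R$. The second bound in \eqref{eq:max} gives $\|\tilde\psi\|_{B(z,15R)}\le e^{CR}g(z)$. The ball $B(z,15R)$ meets at most $CR^d$ reflected copies of $\Lambda$, so $\|\tilde f\|_{B(z,15R)}\le CR^{d/2}\|f\|$. As $R^{4/3}\log(2R)\le CR^{3/2}$, Lemma~\ref{lem:ucp} yields
\[
 g(z)\le e^{CR^{3/2}}\big(\|\psi\|_{B(k,r_u)}+\|f\|\big).
\]
Moreover, $\|\psi\|_{B(k,r_u)}\le u_-^{-1/2}e^{(|z-x|+R)/2}\|W_x^{1/2}\psi\|$. Inserting both estimates into the first bound in \eqref{eq:max} proves the claim.
\end{proof}

The last lemma iterates the inequalities of Poincar\'e and Caccioppoli. This device is known from the low-rank approximation of Green functions \cite{BH}. For related singular value bounds and their use for spectral shifts, see \cite{HKNSV}.

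\begin{lemma}\label{lem:codim}
For each $n\in\N$ there is a closed subspace $\mathcal X_n\subset L^2(\Lambda)$ of codimension at most $Cn^d$, where $C=C(d,M,\varrho)$, such that all $\psi\in\mathcal X_n$ in the domain of $h$ satisfy
\[
 \|\psi\|_{\Lambda_\varrho(x)}\le2^{-n}\|\psi\|_{\Lambda_{\varrho+2}(x)}+n^{-1}\|h\psi\| .
\]
\end{lemma}

\begin{proof}
Put $Q_i:=\Lambda_{\varrho+2i/n}(x)$ for $0\le i\le n$. For $i<n$, let $0\le g\le1$ be a Lipschitz function with $g=1$ on $Q_i$, $g=0$ outside $Q_{i+1}$ and $|\nabla g|\le n$. The identity
\[
 \|\nabla(g\psi)\|^2=\operatorname{Re}\langle g^2\psi,(h-V)\psi\rangle+\|\psi\nabla g\|^2
\]
implies $\|\nabla\psi\|_{Q_i}\le C_3n\|\psi\|_{Q_{i+1}}+\|h\psi\|$ with an integer $C_3=C_3(M)\ge1$.

Divide $Q_n$ into cubes of side $(2C_3n)^{-1}$. Each $Q_i$ is a union of such cubes, up to a null set. Let $\mathcal X_n$ consist of the functions with mean zero on all of them. The zero extension of $\psi$ lies in $H^1(\R^d)$, so Poincar\'e's inequality gives
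\[
 \|\psi\|_{Q_i}\le(2C_3n)^{-1}\|\nabla\psi\|_{Q_i}\le\tfrac12\|\psi\|_{Q_{i+1}}+\tfrac1{2n}\|h\psi\| .
\]
Iteration over $i=0,\dots,n-1$ finishes the proof.
\end{proof}

\end{document}
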